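# Testing for a Threshold without Trimming in Models with Endogenous Regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothfelder and Boldea (2022) justify a wild bootstrap for their GMM test of an unknown threshold when the candidate thresholds lie in a fixed central range, the data have more than eight moments, and the $\rho$-mixing coefficients decay polynomially. We show that on such a range two moments of the score and mixing at rate $(\log m)^{-A}$, $A>1$, are enough, with no model for the first stage. Our main result removes the trimming. If the standardized score has a bounded moment of order $r>2$ in every regime, and the regressors satisfy two tail conditions, the same bootstrap is valid uniformly over all trimming fractions, zero included. Both exponents are sharp: for $r=2$, and for $A=1$, the size of the untrimmed test can tend to one. Finally, an untrimmed Anderson–Rubin test controls size with no condition on the regressors or on instrument strength, and attains the optimal detection boundary $2\log\log T$.

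## 1 Introduction

Threshold models with endogenous regressors are used to ask whether policy works differently in bad times. A leading example is the study of government spending multipliers by Ramey and Zubairy (2018). When the threshold is unknown, its presence is tested by maximizing a Wald statistic over candidate values, as proposed by Caner and Hansen (2004). Rothfelder and Boldea (2022, RB henceforth) found that this test behaves erratically when one regime is small. They repaired it by computing the variance estimator and the wild bootstrap from full-sample residuals. Their Theorem 2 establishes the validity of this bootstrap.

That theorem keeps a fixed fraction of the sample in each regime, and the choice of fraction matters. In RB's application, the estimated unemployment threshold moves from 8.3% to 12.0% when the trimming falls from 25% to 10%. The theorem also requires moments of order above eight, a polynomial mixing rate, and a first stage that is linear or has one threshold. It assumes strong instruments, although RB find weak instruments in the same application.

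We obtain four results. First, with fixed trimming, RB's conclusion needs no moments beyond those that define the statistic's population matrices, no first-stage model, and only a logarithmic mixing rate (Theorem 1).

Second, under conditions on small regimes, the same statistic and bootstrap need no trimming at all (Theorem 2). The untrimmed statistic diverges, but the bootstrap tracks its distribution uniformly over the amount of trimming.

Third, neither the moment exponent nor the mixing exponent in Theorem 2 can be improved (Theorem 3).

Fourth, with an Anderson–Rubin statistic, size control needs no assumption on the regressors. Under regularity conditions that allow weak instruments, this test detects a threshold at any location once its noncentrality exceeds $2\log\log T$ by a fixed factor. No test can improve the constant 2 (Theorem 4).

To our knowledge, earlier bootstrap theory for threshold tests restricts the candidates to a central range. Besides the papers above, this includes Hansen (1996), Giannerini, Goracci and Rahbek (2024) for autoregressions, and Li and Yan (2024) for high-dimensional regressions. The recent test of Chen and Stengos (2026), for a persistent threshold variable, is also trimmed.

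Untrimmed maxima are better understood in two related problems, both descending from Darling and Erdős (1956). These are change points (Hidalgo and Seo, 2013) and maxima over bandwidths with independent data (Armstrong and Kolesár, 2018). Our difficulty is that sorting a time series by the threshold variable destroys the martingale property of the scores. Theorem 3 shows that this can invalidate the test.

Split-sample Anderson–Rubin statistics for change points appear in Caner (2007) and Magnusson and Mavroeidis (2014), and we eliminate the slope parameters by projection, as in Dufour and Taamouti (2005). The iterated logarithm boundary is known for a change in mean (Verzelen et al., 2023), and our lower bound follows the method of Dümbgen and Spokoiny (2001). What is new in Theorem 4 is that this boundary is attained with dependent data, endogenous regressors and possibly weak instruments.

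Like RB, we take the threshold variable to be exogenous. We do not treat their two 2SLS tests, which are built on a first-stage model.

Section 2 gives the model and the validity results, Section 3 the counterexamples, and Section 4 the results for weak instruments. Section 5 concludes. All proofs are in the Supplement.

## 2 Threshold Model, Test Statistic and Bootstrap Validity

### 2.1 Threshold Model and Test Statistic

For $t=1,\dots,T$, let
$$
y_t=w_t^\top\theta_1^0\,\mathbf 1[q_t\le\gamma^0]+w_t^\top\theta_2^0\,\mathbf 1[q_t>\gamma^0]+\epsilon_t. \tag{1}
$$
The regressors $w_t\in\mathbb R^p$ may be endogenous, and $z_t\in\mathbb R^d$, $d\ge p$, are instruments. The null hypothesis is $\mathbb H_0:\theta_1^0=\theta_2^0=\theta^0$.

Write $\mathbf 1_{1\gamma}=\mathbf 1[q_t\le\gamma]$ and $\mathbf 1_{2\gamma}=\mathbf 1[q_t>\gamma]$, and let $\sum_{i\gamma}$ denote summation over regime $i$. Define
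$$
s_{i\gamma}=E\mathbf 1_{i\gamma},\qquad N_{i\gamma}=E[w_tz_t^\top\mathbf 1_{i\gamma}],\qquad H_{i\gamma}=E[\epsilon_t^2z_tz_t^\top\mathbf 1_{i\gamma}].
$$
Without subscripts, $N$ and $H$ refer to the whole population.

Let $\hat\theta_{(1)}$ be the full-sample GMM estimator with weight $(T^{-1}\sum z_tz_t^\top)^{-1}$, and let $\hat\theta_{(2)}$ be the efficient second-step estimator. Put
$$
\hat N_{i\gamma}=T^{-1}\sum_{i\gamma}w_tz_t^\top,\qquad \hat H_{i\gamma}=T^{-1}\sum_{i\gamma}(y_t-w_t^\top\hat\theta_{(1)})^2z_tz_t^\top,
$$
$$
Q_{i\gamma}(\theta)=\Big\|\hat H_{i\gamma}^{-1/2}\,T^{-1/2}\sum_{i\gamma}z_t(y_t-w_t^\top\theta)\Big\|^2 .
$$
If $\hat\theta_{i\gamma}$ minimizes $Q_{i\gamma}$, RB's statistic is
$$
WG_T(\gamma)=T(\hat\theta_{1\gamma}-\hat\theta_{2\gamma})^\top\Big[\sum_{i=1}^2(\hat N_{i\gamma}\hat H_{i\gamma}^{-1}\hat N_{i\gamma}^\top)^{-1}\Big]^{-1}(\hat\theta_{1\gamma}-\hat\theta_{2\gamma}). \tag{2}
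$$
Since each $Q_{i\gamma}$ is quadratic,
$$
WG_T(\gamma)=\min_\theta(Q_{1\gamma}+Q_{2\gamma})-\min_\theta Q_{1\gamma}-\min_\theta Q_{2\gamma}. \tag{3}
$$
Near the sample edges, (2) may be undefined. We set $WG_T(\gamma)=0$ if some $\hat H_{i\gamma}$ is singular, and otherwise use (3). When $d=p$ we omit the last two terms of (3), which then vanish whenever (2) is defined.

For a nonrandom set $\Gamma$, let $WG_T(\Gamma)=\sup_{\gamma\in\Gamma}WG_T(\gamma)$.

### 2.2 The Bootstrap and its Validity

We use RB's Algorithm 2 unchanged. Draw i.i.d. multipliers $\eta_t$ with mean zero and variance one, independently of the data. Then compute $WG_T^b(\Gamma)$ by replacing $y_t$ with $y_t^b=(y_t-w_t^\top\hat\theta_{(2)})\eta_t$ throughout. With $P^b$ denoting probability given the data, the bootstrap error is
$$
\mathcal D_T(\Gamma)=\sup_{c\in\mathbb R}\big|P^b(WG_T^b(\Gamma)\le c)-P(WG_T(\Gamma)\le c)\big|.
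$$
The test of level $\alpha\in(0,1)$ rejects when $WG_T(\Gamma)$ exceeds the bootstrap $1-\alpha$ quantile.

**Assumption 1.**

(a) The series $(\epsilon_t,w_t,z_t,q_t)$ is strictly stationary, and its $\rho$-mixing coefficients satisfy $\rho(m)\le K\log^{-A}(1+m)$ for some $A>1$.

(b) $H$ is finite and positive definite, and $E[z_t\epsilon_t\mid z_s,q_s,\epsilon_{s-1}:s\le t]=0$.

**Assumption 2.** $E\|z_t\|^2<\infty$, $E\|z_t\|\|w_t\|<\infty$, and $N$ has rank $p$.

**Theorem 1 (Fixed Trimming).** *Suppose $\mathbb H_0$ and Assumptions 1–2 hold. Let $\Gamma$ be a fixed set on which the eigenvalues of $H_{i\gamma}$ and $N_{i\gamma}N_{i\gamma}^\top$, $i=1,2$, are bounded away from zero. Then $\mathcal D_T(\Gamma)\xrightarrow{p}0$.*

RB's proof also uses these rank conditions, and their assumptions imply the remaining hypotheses. Theorem 1 leaves the first stage unrestricted and allows a discrete threshold variable.

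To remove the trimming, we need conditions on small regimes. Below, $(i,\gamma)$ ranges over all regimes with $s_{i\gamma}>0$, including $\gamma=\pm\infty$. Call a square-integrable vector $V_t$ **$r$-regular** if, for some $K$, all regimes and all vectors $b$,
$$
E\big[|b^\top V_t|^r\mid \mathbf 1_{i\gamma}=1\big]^{1/r}\le K\,E\big[|b^\top V_t|^2\mid \mathbf 1_{i\gamma}=1\big]^{1/2}. \tag{4}
$$

**Assumption 3.** The distribution function of $q_t$ is continuous, and $z_t\epsilon_t$ is $r$-regular for some $r>2$.

**Assumption 4.** For some $K$ and $\delta>0$, and all regimes:

(a) $E\big[\|H_{i\gamma}^{-1/2}z_t\|^2\|w_t\|^2\mathbf 1_{i\gamma}\big]\le Ks_{i\gamma}^{\delta-1}$.

(b) If $d>p$, then $\Lambda_{i\gamma}=N_{i\gamma}H_{i\gamma}^{-1}N_{i\gamma}^\top$ is nonsingular and
$$
s_{i\gamma}\,E\big[\|H_{i\gamma}^{-1/2}z_t\|^2\|\Lambda_{i\gamma}^{-1/2}w_t\|^2\mathbf 1_{i\gamma}\big]\le K\log^K(e/s_{i\gamma}).
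$$

Part (a) limits the size of the regressors relative to the errors in the tails of $q_t$. Part (b) lets the instruments weaken logarithmically there. In a just-identified model, they need only be relevant in the full sample.

For example, (4) for $z_t\epsilon_t$ and Assumption 4(a) hold if $E[\|z_t\epsilon_t\|^r+\|z_t\|^2\|w_t\|^2\mid q_t]$ is bounded and $E[\epsilon_t^2z_tz_t^\top\mid q_t]$ is uniformly positive definite. Part (b) then holds if the singular values of $N_{i\gamma}/s_{i\gamma}$ are bounded away from zero.

Condition (4) also allows $q_t$ to be an instrument. It holds when $z_t=(1,q_t)^\top$ with $q_t$ Gaussian, and $\epsilon_t$ is independent of $q_t$ with $r$ moments. The reason is that moments of affine functions are comparable under log-concave laws.

Let $\mathcal G$ be the family of all intervals containing a median of $q_t$. In particular, $\mathbb R\in\mathcal G$.

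**Theorem 2 (Arbitrary Trimming).** *Suppose $\mathbb H_0$ and Assumptions 1–4 hold, and $E|\eta_t|^r<\infty$. Then*
$$
\sup_{\Gamma\in\mathcal G}E\,\mathcal D_T(\Gamma)\longrightarrow0,
$$
*and the rejection probability tends to $\alpha$ uniformly over $\Gamma\in\mathcal G$.*

The trimming fractions may therefore be fixed, shrink at any rate, or be zero.

The proof separates regimes at an expected size of $k_T=\exp\{(\log\log T)^{(r+2)/4}\}$, with $r$ taken close to 2. This exceeds every power of $\log T$, so all larger regimes admit a joint Gaussian approximation. It is also small enough that the remaining regimes contribute $o_p(\log\log T)$, whereas the untrimmed maximum exceeds $\log\log T$ with probability tending to one.

## 3 Counterexamples

Both strict inequalities $r>2$ and $A>1$ are needed, even in a location model.

**Theorem 3 (Sharpness).** *Let $w_t=z_t=1$ and let $\eta_t$ be Rademacher. In each case below there is a process satisfying $\mathbb H_0$ for which the test with $\Gamma=\mathbb R$ rejects with probability tending to one.*

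*(i) Assumptions 1–4 hold except that $r=2$. The data are i.i.d. and conditionally homoskedastic, and all their moments are finite.*

*(ii) Assumptions 1–4 hold except that $A=1$. The errors take the values $\pm1$.*

In (i), the errors become increasingly skewed in one tail of $q_t$. Thus no number of unconditional moments can replace Assumption 3.

In (ii), extreme values of $q_t$ arrive in sparse clusters. Within a cluster, $q_t$ performs a binary search on past errors, so that one threshold separates the positive errors from the negative ones. This device comes from online learning (Littlestone, 1988). The work lies in spacing the clusters so that $\rho(m)=O(1/\log m)$.

## 4 Application to Weak Instruments

Let $e_t(\theta)=y_t-w_t^\top\theta$, and define
$$
S_{i\gamma}(\theta)=T^{-1/2}\sum_{i\gamma}z_te_t(\theta),\qquad \hat H_{i\gamma}(\theta)=T^{-1}\sum_{i\gamma}e_t(\theta)^2z_tz_t^\top .
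$$
With $+$ denoting the Moore–Penrose inverse, put
$$
AR_{i\gamma}(\theta)=S_{i\gamma}(\theta)^\top\hat H_{i\gamma}(\theta)^+S_{i\gamma}(\theta),\qquad AR_T(\theta)=\sup_{\gamma\in\mathbb R}\sum_{i=1}^2AR_{i\gamma}(\theta).
$$
The bootstrap version replaces $e_t(\theta)$ with $e_t(\theta)\eta_t$ in $S_{i\gamma}(\theta)$ only, where $\eta_t\sim\mathcal N(0,1)$. Let $c_T(\theta)$ be its conditional $1-\alpha$ quantile. The AR test rejects if $AR_T(\theta)>c_T(\theta)$ for every $\theta\in\mathbb R^p$.

We measure the distance from the null by the noncentrality at the true threshold,
$$
\lambda_T=\inf_\theta\sum_{i=1}^2\lambda_i(\theta),\qquad 
\lambda_i(\theta)=T\,\big\|E[e_t(\theta)^2z_tz_t^\top\mathbf 1_{i\gamma^0}]^{-1/2}E[z_te_t(\theta)\mathbf 1_{i\gamma^0}]\big\|^2 .
$$

**Theorem 4 (Weak Instruments and Optimal Detection).** *Fix $\omega\in(0,2)$.*

*(i) Suppose $\mathbb H_0$ and Assumptions 1 and 3 hold, with $w_t$ deleted from Assumption 1(a). For arbitrary regressors, possibly depending on $T$, the AR test rejects with probability at most $\alpha+o(1)$.*

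*(ii) Let the law of the data and the parameters in (1) depend on $T$. Suppose that, with constants independent of $T$:*

- *Assumption 1 holds and $q_t$ has a continuous distribution function;*
- *$V_t=(\epsilon_t,w_t^\top)^\top\otimes z_t$ is $r$-regular for some $r>2$;*
- *$K^{-1}\le E[\{(b_1\otimes b_2)^\top V_t\}^2]\le K$ for all unit vectors $b_1\in\mathbb R^{p+1}$ and $b_2\in\mathbb R^d$;*
- *$\|\theta_1^0-\theta_2^0\|\le T^K$.*

*If $\lambda_T\ge(2+\omega)\log\log T$, the AR test rejects with probability tending to one.*

*(iii) Consider the i.i.d. model with $w_t=z_t=1$, uniform $q_t$ and independent standard normal errors. For any tests of asymptotic level $\alpha$, there are alternatives with $\lambda_T\ge(2-\omega)\log\log T$ against which their power is at most $\alpha+o(1)$.*

Part (ii) imposes no rank condition on $N$ or $N_{i\gamma}$, and no separate restriction on the location of $\gamma^0$. The model in (iii) satisfies its conditions, so the constant 2 is optimal over this class.

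## 5 Conclusions

RB's bootstrap remains valid when the search runs over the whole support of the threshold variable, under moment and mixing exponents that cannot be improved. An Anderson–Rubin version also dispenses with instrument relevance.

We have not shown that Assumption 4 is necessary for the Wald test. Our results are asymptotic, and finite-sample accuracy remains to be studied. Removing the trimming also has a cost, because the critical values diverge. A researcher who knows that the threshold is central should still trim, and Theorem 2 covers that choice as well.

## References

Armstrong, T. B. and M. Kolesár (2018). A simple adjustment for bandwidth snooping. *Review of Economic Studies* 85, 732–765.

Bradley, R. C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. *Probability Surveys* 2, 107–144.

Bücher, A. and I. Kojadinovic (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. *Journal of Theoretical Probability* 32, 1145–1165.

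Caner, M. (2007). Boundedly pivotal structural change tests in continuous updating GMM with strong, weak identification and completely unidentified cases. *Journal of Econometrics* 137, 28–67.

Caner, M. and B. E. Hansen (2004). Instrumental variable estimation of a threshold model. *Econometric Theory* 20, 813–843.

Chen, C. and T. Stengos (2026). Threshold regression with a nearly integrated threshold variable. arXiv:2610.39871.

Chernozhukov, V., D. Chetverikov and K. Kato (2014). Anti-concentration and honest, adaptive confidence bands. *Annals of Statistics* 42, 1787–1818.

Darling, D. A. and P. Erdős (1956). A limit theorem for the maximum of normalized sums of independent random variables. *Duke Mathematical Journal* 23, 143–155.

Dufour, J.-M. and M. Taamouti (2005). Projection-based statistical inference in linear structural models with possibly weak instruments. *Econometrica* 73, 1351–1365.

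Dümbgen, L. and V. G. Spokoiny (2001). Multiscale testing of qualitative hypotheses. *Annals of Statistics* 29, 124–152.

Giannerini, S., G. Goracci and A. Rahbek (2024). The validity of bootstrap testing for threshold autoregression. *Journal of Econometrics* 239(1).

Hansen, B. E. (1996). Inference when a nuisance parameter is not identified under the null hypothesis. *Econometrica* 64, 413–430.

Hidalgo, J. and M. H. Seo (2013). Testing for structural stability in the whole sample. *Journal of Econometrics* 175, 84–93.

Last, G. and M. D. Penrose (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. *Probability Theory and Related Fields* 150, 663–690.

Li, J. and H. Yan (2024). Inference for high-dimensional regression with a possible threshold. arXiv:2404.08105.

Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2, 285–318.

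Magnusson, L. M. and S. Mavroeidis (2014). Identification using stability restrictions. *Econometrica* 82, 1799–1851.

Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Annals of Probability* 15, 897–919.

Ramey, V. A. and S. Zubairy (2018). Government spending multipliers in good times and in bad: evidence from US historical data. *Journal of Political Economy* 126, 850–901.

Rothfelder, M. P. and O. Boldea (2022). Testing for a threshold in models with endogenous regressors. arXiv:2207.10076.

Shao, Q.-M. (1995). Maximal inequalities for partial sums of $\rho$-mixing sequences. *Annals of Probability* 23, 948–965.

Verzelen, N., M. Fromont, M. Lerasle and P. Reynaud-Bouret (2023). Optimal change-point detection and localization. *Annals of Statistics* 51, 1586–1610.

## A Supplement: Proofs

### A.1 General Notation and Results

**General notation.** Put $L=\log T$ and $\ell=\log\log T$. The letter $C$ denotes a generic constant. Matrix norms are operator norms, and matrix inequalities are in the positive semidefinite order. Decreasing $r$ and $\delta$ if necessary, we take $2<r<\min(3,2A)$ and $\delta<1$. In Theorem 1, $r$ is any number in this range.

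Let $F$ be the distribution function of $q_t$. Using independent uniform variables to split its atoms, we can write $q_t=F^{-1}(U_t)$ with $U_t$ uniform. Replacing $q_t$ by $U_t$ and $\gamma$ by $F(\gamma)$, we assume that $q_t$ is uniform on $(0,1]$.

A *regime set* is an interval $(0,s]$ or $(1-s,1]$ with $s>0$. For an interval $J$ of length $|J|$, we write $\mathbf 1_J=\mathbf 1[q_t\in J]$, and define $\sum_J$, $H_J$ and $N_J$ accordingly.

The $\rho$-mixing coefficient of a countable family of independent processes is the supremum of their coefficients (Bradley, 2005, Section 5). We may therefore adjoin the auxiliary uniforms and the multipliers to the data. Call the resulting series $X_t$. Probabilities refer to data and multipliers jointly unless marked by $b$.

We use two published inequalities.

**(R1)** (Shao, 1995, Theorem 1.1.) For a centered stationary $\rho$-mixing sequence $f_t$ and $u\ge2$, there is $C$, depending only on $u$ and $\rho(\cdot)$, such that
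$$
E\Big|\sum_{t\le n}f_t\Big|^u\le Ce^{C\sum_{j\ge0}\rho(2^j)}(nEf_1^2)^{u/2}+Ce^{C\sum_{j\ge0}\rho(2^j)^{2/u}}nE|f_1|^u .
$$
Under Assumption 1(a), both series converge for $u\le r$. For laws depending on $T$, applying (R1) to their independent product gives a common constant.

**(R2)** (Chernozhukov, Chetverikov and Kato, 2014, Theorem 2.1.) If $R$ is the almost surely finite supremum of a separable centered Gaussian process with unit variances, then $\sup_cP(|R-c|\le h)\le4h(ER+1)$ for all $h>0$.

For a vector- or matrix-valued function $f$ of fixed dimension, let
$$
Z_n(f)=\sup_J\Big\|\sum_{t\le n}\big(f(X_t)\mathbf 1_J-E[f\mathbf 1_J]\big)\Big\|,
$$
where the supremum is over intervals.

**Lemma A.1 (Maximal Inequality).** *Under Assumption 1(a),*
$$
EZ_n(f)^u\le C\{(nE\|f\|^2)^{u/2}+nE\|f\|^u\},\qquad 2\le u\le r, \tag{A.1}
$$
$$
EZ_n(f)\le C(nE\|f\|^u)^{1/u},\qquad 1\le u\le2. \tag{A.2}
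$$
*Moreover, $n^{-1}EZ_n(f)\to0$ for every fixed integrable $f$.*

**Proof.** We use chaining with adaptive truncation, as in Ossiander (1987). For (A.1), it suffices to treat scalar $f\ge0$ with $Ef^2=1$, and intervals $(0,\gamma]$. Write $\nu(g)=\sum_{t\le n}(g(X_t)-Eg)$.

Choose nested partitions of $(0,1]$ such that level $j$ consists of $2^j$ intervals $J$ with $E[f^2\mathbf 1_J]=2^{-j}$. Put $b_j=(n2^{-j})^{1/2}$. If $0\le g\le\min(f,b_j)$, then (R1) gives $E|\nu(g\mathbf 1_J)|^r\le Cb_j^r$ at level $j$. Hence $\max_J|\nu(g\mathbf 1_J)|$ has $L^r$ norm at most $C2^{j/r}b_j$. These bounds sum over $j$ to at most $C\sqrt n$.

Let $\gamma_j$ be the left endpoint of the level-$j$ interval containing $\gamma$, and fix $h\ge1$ with $2^h\ge n^2$. Set $g_0=f\mathbf 1[f>b_1]$, $g_h=f\mathbf 1[f\le b_h]$, and $g_j=f\mathbf 1[b_{j+1}<f\le b_j]$ for $0<j<h$. Then
$$
f\mathbf 1_{(0,\gamma]}=\sum_{j=1}^hf\mathbf 1[f\le b_j]\mathbf 1_{(\gamma_{j-1},\gamma_j]}+\sum_{j=0}^hg_j\mathbf 1_{(\gamma_j,\gamma]}.
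$$
Each $(\gamma_{j-1},\gamma_j]$ is empty or a level-$j$ interval, so the preceding bound controls the first sum. If $J$ is the level-$j$ interval containing $\gamma$, then
$$
|\nu(g_j\mathbf 1_{(\gamma_j,\gamma]})|\le|\nu(g_j\mathbf 1_J)|+nE[g_j\mathbf 1_J].
$$
The last term is at most $n2^{-j}/b_{j+1}=\sqrt2b_j$ for $j<h$, and at most $nb_h\le\sqrt n$ for $j=h$. Thus the supremum is bounded by $|\nu(g_0)|$ plus a variable of $L^r$ norm at most $C\sqrt n$. Applying (R1) to $g_0$ proves (A.1).

For the other claims, truncation at $M$ gives
$$
EZ_n(f)\le C\big(nE\|f\|^2\mathbf 1[\|f\|\le M]\big)^{1/2}+2nE\|f\|\mathbf 1[\|f\|>M].
$$
Take $M=(nE\|f\|^u)^{1/u}$ for (A.2), and $M=n^{1/4}$ for the last claim. ∎

The next lemma is a version of the two-copy argument of Bücher and Kojadinovic (2019).

**Lemma A.2.** *Let $R$ be a statistic, and let $R^b,R^{b'}$ be bootstrap copies based on independent multiplier sequences. Suppose that, for continuous distribution functions $\Phi_T$ and uniformly in $c$,*
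$$
\begin{gathered}
P(R\le c)=\Phi_T(c)+o(1),\qquad P(R^b\le c)=\Phi_T(c)+o(1),\\
P(R^b\le c,\ R^{b'}\le c)=\Phi_T(c)^2+o(1).
\end{gathered}\tag{A.3}
$$
*Then $E\sup_c|P^b(R^b\le c)-P(R\le c)|\to0$, and the bootstrap test rejects with probability tending to $\alpha$.*

**Proof.** Conditional independence and (A.3) give $\sup_cE\{P^b(R^b\le c)-\Phi_T(c)\}^2\to0$. Apply this at the $j/m$ quantiles of $\Phi_T$, use monotonicity, and let $m\to\infty$. This proves the first claim. For each small $h>0$, the bootstrap critical value then lies between the $1-\alpha-h$ and $1-\alpha+h$ quantiles of $\Phi_T$ with probability tending to one. This proves the second. ∎

**Lemma A.3.** *Suppose Assumption 1(a) holds. Let $V_t$ be an $r$-regular function of the data at time $t$, and put $\Sigma_J=E[V_tV_t^\top\mathbf 1_J]$. Suppose $\Sigma_{(0,1]}$ is nonsingular. For regime sets $I'\subset I$ and intervals $J\subset I$,*
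$$
\begin{gathered}
\Sigma_J\le K^2(|J|/|I|)^{1-2/r}\Sigma_I,\qquad \Sigma_{I'}\ge\tfrac12(|I'|/|I|)^C\Sigma_I,\\
E\|\Sigma_I^{-1/2}V_t\|^r\mathbf 1_I\le C|I|^{1-r/2}.
\end{gathered}\tag{A.4}
$$
*Let $f=\Sigma_I^{-1/2}V_t\eta_t\mathbf 1_I$, where $\eta_t\equiv1$ or $\eta_t$ is a multiplier with $r$ moments. If $T|I|\ge1$, then*
$$
E\{T^{-1/2}Z_T(f)\}^r\le C,\qquad T^{-1}EZ_T(ff^\top)\le C(T|I|)^{2/r-1}. \tag{A.5}
$$

**Proof.** Hölder's inequality gives $b^\top\Sigma_Jb\le(E|b^\top V_t|^r\mathbf 1_I)^{2/r}|J|^{1-2/r}$, and (4) yields the first bound. Taking $J=I\setminus I'$ shows that $\Sigma_{I'}\ge\Sigma_I/2$ whenever $|I'|/|I|$ exceeds a fixed constant below one. Iteration gives the second bound. The third follows from (4), coordinate by coordinate. For (A.5), apply (A.1) with $u=r$ and (A.2) with $u=r/2$. ∎

Put $a_t=z_t\epsilon_t$. Let $G$ be a centered continuous Gaussian process with independent increments, whose increment $G(J)$ has covariance $H_J$. Define
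$$
\xi_I=H_I^{-1/2}T^{-1/2}\sum_Ia_t\eta_t,\qquad \zeta_I=H_I^{-1/2}G(I),
$$
with $\eta_t\equiv1$ for the original sample. Let $\xi_\gamma$ and $\zeta_\gamma$ stack these vectors for the two regimes at $\gamma$. Then $\zeta_\gamma\sim\mathcal N(0,\mathrm{Id}_{2d})$.

Suppose for the rest of this subsection that Assumptions 1 and 3 hold and $E|\eta_t|^r<\infty$. Call a regime set *dyadic* if its length is a power of $1/2$. Let $I^*$ be the smallest dyadic regime set containing $I$. By (A.4), $H_I\le H_{I^*}\le CH_I$. Summing (A.5) over dyadic sets therefore gives, for any sequence $2\le k\le T$,
$$
\sup_{1\le T|I|\le k}\|\xi_I\|=O_p\big((\log k)^{1/r}\big),\qquad \sup_{|I|\ge1/2}\|\xi_I\|=O_p(1), \tag{A.6}
$$
$$
\sup_{T|I|\ge k}\Big\|H_I^{-1/2}\Big(T^{-1}\sum_Ia_ta_t^\top\eta_t^2\Big)H_I^{-1/2}-\mathrm{Id}\Big\|=O_p(k^{2/r-1}). \tag{A.7}
$$
Set $k_T=\exp(\ell^{(r+2)/4})$ and $\tau=k_T/T$. Then $L^Ck_T^{-c}\to0$ for all $C,c>0$, while $(\log k_T)^{2/r}=o(\ell)$.

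**Lemma A.4 (Gaussian Approximation).** *Let $\Gamma_T\subset[\tau,1-\tau]$ be nonempty and nonrandom, and let $\Pi_\gamma$ be nonzero nonrandom orthogonal projections. Suppose that each of $R,R^b,R^{b'}$ equals $\sup_{\Gamma_T}\|\Pi_\gamma\xi_\gamma\|+o_p(1/L)$, with its own multipliers. Then (A.3) holds, where $\Phi_T$ is the distribution function of $R_G=\sup_{\Gamma_T}\|\Pi_\gamma\zeta_\gamma\|$.*

**Proof.** *Step 1: discretization.* Divide each dyadic regime set $I$ with $|I|\ge\tau$ into $n=\lceil L^\kappa\rceil$ equal cells $J$, where $\kappa$ is a large constant. Put $f=H_I^{-1/2}a_t\eta_t$. By Hölder's inequality,
$$
(E\|f\|^2\mathbf 1_J)^{r/2}\le|J|^{r/2-1}E\|f\|^r\mathbf 1_J .
$$
Hence (A.1) and (A.4) give
$$
\sum_JE\{T^{-1/2}Z_T(f\mathbf 1_J)\}^r\le C\big(n^{1-r/2}+k_T^{1-r/2}\big).
$$
There are $O(L)$ such sets $I$. For large $\kappa$, the largest oscillation over a cell is therefore $o_p(1/L)$. By Lévy's inequality the same holds for $G$, and also $ER_G\le CL^{1/r}$.

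Let $Y_t$ stack $T^{-1/2}H_I^{-1/2}a_t\eta_t\mathbf 1_J$ over all these pairs $(I,J)$. Approximate each regime set by the union of the cells of its dyadic cover that it contains. This gives a nonrandom function $\Psi$, with Lipschitz constant at most $C\sqrt n$, such that
$$
\sup_{\Gamma_T}\|\Pi_\gamma\xi_\gamma\|=\Psi\Big(\sum_tY_t\Big)+o_p(1/L),\qquad R_G=\Psi(Y_G)+o_p(1/L).
$$
Here $Y_G$ is centered Gaussian with covariance $TE[Y_tY_t^\top]$.

For two bootstrap copies, stack both vectors $Y_t$. Their cross-covariance is zero, so their Gaussian counterparts are independent. In every case, $Y_t$ is a stationary martingale difference sequence of dimension at most $L^C$, and
$$
TE\|Y_t\|^2\le L^C,\qquad TE\|Y_t\|^r\le L^Ck_T^{1-r/2}.
$$

*Step 2: Lindeberg replacement in blocks.* Let $g$ have its first three derivatives bounded by $L^C$. Divide time into $m=\lceil k_T^{1/2}\rceil$ consecutive blocks of length at most $2T/m$. Let $W_j$ be the sum of $Y_t$ over block $j$. Let $W_j^*$ be centered Gaussian vectors with the same covariances, independent of each other and of $(X_t)$.

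With $S_{j-1}=\sum_{i<j}W_i$ and $g_j(x)=Eg(x+\sum_{i>j}W_i^*)$,
$$
Eg\Big(\sum_tY_t\Big)-Eg(Y_G)=\sum_{j=1}^mE\big[g_j(S_{j-1}+W_j)-g_j(S_{j-1}+W_j^*)\big].
$$
Expand around $S_{j-1}$. The martingale property removes the linear terms and the cross-products within a block. The quadratic term for block $j$ is
$$
\tfrac12E\operatorname{tr}\Big[\nabla^2g_j(S_{j-1})\sum_{t\in\text{block }j}(Y_tY_t^\top-EY_tY_t^\top)\Big].
$$
By (A.2) with $u=r/2$, applied to each coordinate, its absolute value is at most $L^Cm^{-2/r}k_T^{2/r-1}$.

The Taylor remainder at an increment $x$ is at most $L^C\min(\|x\|^2,\|x\|^3)\le L^C\|x\|^r$. By (A.1), its expectation is at most $L^C(m^{-r/2}+k_T^{1-r/2}/m)$. The total error is therefore at most
$$
L^C\big\{(m/k_T)^{1-2/r}+m^{1-r/2}+k_T^{1-r/2}\big\}=o(1).
$$

*Step 3: distribution functions.* Let $\phi$ equal one on $(-\infty,c]$, vanish on $[c+1/L,\infty)$, and be linear in between. The functions $\phi(\Psi(x))$ and $\phi(\Psi(x))\phi(\Psi(x'))$ are bounded and have Lipschitz constants at most $L^C$. Convolve them with a Gaussian law whose variance is a sufficiently large negative power of $L$. This changes them uniformly by $o(1)$ and makes Step 2 applicable, uniformly in $c$.

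Finally, $R_G$ is the supremum of the standard normal variables $v^\top\zeta_\gamma$, where $v$ is a unit vector in the range of $\Pi_\gamma$. By (R2), $\Phi_T$ is continuous, and shifting $c$ by $O(1/L)$ changes it by $O(L^{1/r-1})$. Bounding the indicators above and below by shifts of $\phi$ proves (A.3). ∎

### A.2 Proofs of GMM Results

We set $\theta^0=0$, which changes neither statistic. Both are then computed from a dependent variable and a residual of the form
$$
e_t=(\epsilon_t-w_t^\top\beta)\eta_t,\qquad \hat e_t=e_t-w_t^\top\tilde\beta,
$$
where $\tilde\beta$ is the first-step estimator based on $e_t$. In the sample, $\eta_t\equiv1$ and $\beta=0$. In the bootstrap, $\beta=\hat\theta_{(2)}$.

Suppose $\beta=O_p(T^{-1/2})$. Then $T^{-1/2}\sum z_te_t=O_p(1)$. Since $H>0$ implies $E[z_tz_t^\top]>0$, Assumption 2 gives $\tilde\beta=O_p(T^{-1/2})$. The variables $v_t=\|z_t\|\|w_t\|(1+|\eta_t|)$ are stationary and integrable, so $\max_{t\le T}v_t=o_p(T)$. Consequently,
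$$
T^{-1}\sum\|z_t\|^2(\hat e_t-\epsilon_t\eta_t)^2\le O_p(T^{-2})\sum v_t^2=o_p(1).
$$
Lemma A.1 and Minkowski's inequality give $\hat H_J\xrightarrow{p}H_J$ and $\hat N_J\xrightarrow{p}N_J$, uniformly in $J$. Applied to the sample, this yields $\hat\theta_{(2)}=O_p(T^{-1/2})$. All these conclusions therefore hold in the bootstrap as well.

Suppress $\gamma$, and put
$$
\Omega_i=H_i^{-1/2}\hat H_iH_i^{-1/2},\qquad B_i=H_i^{-1/2}N_i^\top,
$$
$$
\hat B_i=\Omega_i^{-1/2}H_i^{-1/2}\hat N_i^\top,\qquad \hat\xi_i=\Omega_i^{-1/2}H_i^{-1/2}T^{-1/2}\sum_{i\gamma}z_te_t .
$$
Then $Q_i(\theta)=\|\hat\xi_i-\hat B_i\sqrt T\theta\|^2$. Let $B$, $\hat B$ and $\hat\xi$ stack the two regimes, and let $\mathsf P(\cdot)$ denote projection onto the column space. By (3),
$$
WG_T(\gamma)=\|\hat\Pi_\gamma\hat\xi\|^2,\qquad \hat\Pi_\gamma=\operatorname{diag}\{\mathsf P(\hat B_1),\mathsf P(\hat B_2)\}-\mathsf P(\hat B). \tag{A.8}
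$$
When $d=p$, the block-diagonal matrix is read as the identity. Define $\Pi_\gamma$ in the same way without hats. It is a projection of rank $p$.

We use the standard fact that $\|\mathsf P(M')-\mathsf P(M)\|\le C\|M'-M\|$ for $M'$ near $M$, when $M$ has full column rank and singular values bounded away from zero.

**Proof of Theorem 1.** In the bootstrap, Lemma A.1 gives $\sup_J\|T^{-1}\sum_Jz_tw_t^\top\eta_t\|=o_p(1)$. Together with the preceding bounds and the rank conditions, this shows that
$$
WG_T(\gamma)^{1/2}=\|\Pi_\gamma\xi_\gamma\|+o_p(1)
$$
uniformly on $\Gamma$, in the sample and in the bootstrap.

Let $f=a_t$ or $f=(a_t\eta_t,a_t\eta_t')$. The finite-dimensional distributions of $T^{-1/2}\sum_{1\gamma}f$ converge by the central limit theorem for stationary ergodic martingale differences. The limit is $G$ in the first case and two independent copies of $G$ in the second.

For tightness, truncate $f$ at $M$ and center both parts. By (A.1), the part above $M$ has a supremum with second moment at most $CE\|f\|^2\mathbf 1[\|f\|>M]$. For the bounded part, the largest oscillation over $m$ equal intervals has $r$th moment at most $CM^r(m^{1-r/2}+T^{1-r/2})$. Let $T$, $m$ and $M$ tend to infinity in that order.

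The continuous mapping theorem and (R2) now give (A.3), and Lemma A.2 applies. ∎

**Lemma A.5.** *Under the conditions of Theorem 2, in the sample and in the bootstrap:*

*(i) $\sup_{\gamma\in[\tau,1-\tau]}\big|WG_T(\gamma)^{1/2}-\|\Pi_\gamma\xi_\gamma\|\big|=o_p(1/L)$;*

*(ii) $\sup_{\gamma\notin[\tau,1-\tau]}WG_T(\gamma)=o_p(\ell)$.*

**Proof.** For dyadic $I$, let $f=H_I^{-1/2}z_tw_t^\top\mathbf 1_I$. By (A.1) and Assumption 4(a),
$$
T^{-2}E\Big[Z_T(f)^2+Z_T(f\eta)^2+\sum_t\|f(X_t)\|^2(1+\eta_t^2)\Big]\le CT^{-1}|I|^{\delta-1}.
$$
These bounds sum to $O(T^{-\delta})$ over dyadic sets with $|I|\ge1/T$. Hence the following are $O_p(T^{-\delta/2})$, uniformly over all regime sets with $|I|\ge1/T$:
$$
\begin{gathered}
H_I^{-1/2}(\hat N_I-N_I)^\top,\qquad H_I^{-1/2}T^{-1/2}\sum_Iz_te_t-\xi_I,\\
\Big\{T^{-1}\sum_I\|H_I^{-1/2}z_t\|^2(\hat e_t-\epsilon_t\eta_t)^2\Big\}^{1/2}.
\end{gathered}\tag{A.9}
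$$
By (A.7) and Minkowski's inequality,
$$
\sup_{T|I|\ge k}\|\Omega_I-\mathrm{Id}\|=O_p(k^{2/r-1}+T^{-\delta/2}). \tag{A.10}
$$
The Cauchy–Schwarz inequality also gives
$$
\|B_i\|^2\le Ks_{i\gamma}^\delta,\qquad B^\top B=\sum_iN_iH_i^{-1}N_i^\top\ge NH^{-1}N^\top>0. \tag{A.11}
$$

*Part (i).* Call a quantity *negligible* if it is $O_p(k_T^{-c})$ for some $c>0$, uniformly on $[\tau,1-\tau]$. By (A.6) and (A.9)–(A.11), the quantities $\hat\xi-\xi_\gamma$, $\hat B-B$ and $\mathsf P(\hat B)-\mathsf P(B)$ are negligible. If $d=p$, the claim follows from (A.8).

If $d>p$, we must also treat $\mathsf P(\hat B_i)$. For a regime set $I$, let $I^+$ be the smallest union of cells of $I^*$ containing $I$, with cells as in Lemma A.4 and $\kappa>K$. Put
$$
f=H_{I^+}^{-1/2}z_tw_t^\top\Lambda_{I^+}^{-1/2}\mathbf 1_{I^+}.
$$
The matrix $Ef$ has orthonormal columns. Assumption 4(b) gives $E\|f\|^2\le CL^K/|I^+|$, so
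$$
\|E[f\mathbf 1_{I^+\setminus I}]\|\le C(L^K/n)^{1/2}\to0.
$$
Thus $B_I\Lambda_{I^+}^{-1/2}=H_I^{-1/2}H_{I^+}^{1/2}E[f\mathbf 1_I]$ eventually has singular values in $[1/2,C]$.

Moreover, $T^{-1}EZ_T(f)\le C(L^K/k_T)^{1/2}$, and there are $O(Ln)$ possible sets $I^+$. With (A.10), this shows that $(\hat B_I-B_I)\Lambda_{I^+}^{-1/2}$ is negligible. Right multiplication by an invertible matrix preserves column spaces, so $\mathsf P(\hat B_I)-\mathsf P(B_I)$ is negligible too.

*Part (ii).* By symmetry, consider $\gamma<\tau$. By (3), $WG_T(\gamma)\le Q_1(\theta)+Q_2(\theta)$ for every $\theta$.

If $\gamma\ge\sqrt\ell/T$, take $\theta=0$. By (A.6), (A.9) and (A.10), uniformly over these $\gamma$, we have $Q_1(0)=O_p((\log k_T)^{2/r})=o_p(\ell)$ and $Q_2(0)=O_p(1)$.

If $\gamma<\sqrt\ell/T$, take $\theta=\tilde\beta$. Then $Q_1(\tilde\beta)$ is the squared length of the projection of a vector of ones onto the columns of the matrix with rows $\hat e_tz_t^\top$, $q_t\le\gamma$. It is at most the number of observations with $q_t\le\sqrt\ell/T$, which is $O_p(\sqrt\ell)$. Finally, $Q_2(\tilde\beta)=\|\hat\xi_2-\hat B_2\sqrt T\tilde\beta\|^2=O_p(1)$. ∎

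**Proof of Theorem 2.** Take any sequence $\Gamma_T\in\mathcal G$ and put $\Gamma_T'=\Gamma_T\cap[\tau,1-\tau]$. By Lemmas A.4 and A.5(i), the square roots of the statistics over $\Gamma_T'$ satisfy (A.3). If $\Gamma_T=\Gamma_T'$, Lemma A.2 finishes the proof. Passing to subsequences and using symmetry, it remains to treat $\Gamma_T'\supset[\tau,1/2]$.

Let $\gamma_j=T^{-1/2}L^j$ for $1\le j\le m=\lfloor L/(4\ell)\rfloor$. For large $T$, these points lie in $[\tau,T^{-1/4}]$. Choose a unit vector $u_j$ in the column space of $B_{1\gamma_j}$, or any unit vector if $d=p$. By (A.11), $\Pi_{\gamma_j}$ moves $(u_j^\top,0)^\top$ by at most $CT^{-\delta/8}$. Hence
$$
\|\Pi_{\gamma_j}\zeta_{\gamma_j}\|\ge u_j^\top\zeta_{(0,\gamma_j]}-o_p(1)
$$
uniformly in $j$.

The variables $u_j^\top\zeta_{(0,\gamma_j]}$ are standard normal. By (A.4), their correlations for $j<j'$ are at most
$$
\|H_{1\gamma_j}^{1/2}H_{1\gamma_{j'}}^{-1/2}\|\le KL^{1/r-1/2}\to0.
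$$
By Slepian's inequality, their maximum is at least $(1-o_p(1))\sqrt{2\log m}$. Since $\log m\sim\ell$, we obtain $\Phi_T(\sqrt\ell)\to0$.

Thus the sample and bootstrap statistics over $\Gamma_T'$ exceed $\ell$ with probability tending to one. By Lemma A.5(ii), they equal the statistics over $\Gamma_T$ with probability tending to one. So (A.3) holds for $\Gamma_T$, and Lemma A.2 applies. ∎

### A.3 Proofs for the Counterexamples

**Proof of Theorem 3.** In both examples, $y_t=\epsilon_t$ and $E[\epsilon_t^2\mid q_t]=1$, so Assumptions 2 and 4 hold. Let $n_i$ and $\bar y_i$ be the regime sizes and means, and put $\hat\epsilon_t=y_t-\bar y$. Then
$$
WG_T(\gamma)=\frac{(\bar y_1-\bar y_2)^2}{\sum_in_i^{-2}\sum_{i\gamma}\hat\epsilon_t^2}. \tag{A.12}
$$

In both examples we will have $(2L)^{-1}\le\epsilon_t^2\le2L$ for all $t\le T$, with probability tending to one. The sample and bootstrap means are $O_p(T^{-1/2})$. The squared bootstrap residuals therefore equal $\hat\epsilon_t^2(1+o_p(1))$ uniformly in $t$, and (3) gives
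$$
WG_T^b(\gamma)\le(1+o_p(1))\sum_{i=1}^2\frac{(\sum_{i\gamma}\hat\epsilon_t\eta_t)^2}{\sum_{i\gamma}\hat\epsilon_t^2}.
$$
For each ratio, divide the values of $\gamma$ into $O(L)$ groups on which the denominator varies by a factor of at most two. By Doob's and Khintchine's inequalities, the maximum over a group has a bounded conditional second moment. Hence $WG_T^b(\mathbb R)=O_p(L^{1/2})$. It suffices to show that $WG_T(\mathbb R)/L^{1/2}\to\infty$ in probability.

*Part (i).* Let $q_t$ be uniform and put $\pi_t=1/\log(e^2/q_t)$. Given $q_t$, draw $D_t\sim\text{Bernoulli}(\pi_t)$, independently over $t$, and set
$$
\epsilon_t=\frac{\pi_t-D_t}{\sqrt{\pi_t(1-\pi_t)}}.
$$
The error has conditional mean zero and variance one. Also $\pi_t\le\epsilon_t^2\le1/\pi_t$, so all its moments are finite. With probability tending to one, $\min_tq_t\ge1/(TL)$, which gives the bounds on $\epsilon_t^2$ used above.

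Take $\gamma=L^{3/4}/T$, so that $n_1=L^{3/4}(1+o_p(1))$. The expected number of observations in regime 1 with $D_t=1$ is $O(L^{-1/4})$. All errors in that regime therefore equal $L^{-1/2}(1+o_p(1))$, uniformly. By (A.12), $WG_T(\gamma)=L^{3/4}(1+o_p(1))$.

*Part (ii): construction.* Let $\mu$ be the law on the positive integers with tail
$$
\bar\mu(n)=\sum_{j>n}\mu(j)=\log^{-2}(e+n),\qquad n\ge0 .
$$
Then $\mu(n)\le Cn^{-1}\log^{-3}(e+n)$.

Take a Poisson process of pairs $(t_1,x)\in\mathbb Z\times(0,\infty)$, with intensity equal to counting measure times $e^{-x}dx$. Each pair starts a cluster of *level* $x$ with $M=\lceil x\rceil$ points. The points occur at times $t_1<\dots<t_M$, with independent gaps of law $\mu$. They carry independent Rademacher signs $\sigma_1,\dots,\sigma_M$ and values
$$
v_j=-x+M^{-1}\sum_{i<j}2^{-i}\sigma_i .
$$
Almost surely, finitely many points occur at each time $t$. Let $(q_t,\epsilon_t)$ be the value and sign of the point with the smallest value. If there is no point, draw $q_t$ uniformly from $(1,2)$ and an independent sign.

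This process is stationary, and $q_t$ has a continuous distribution. Condition on all levels and times, all auxiliary uniforms, and all signs at times before $t$. This determines $q_s$ for $s\le t$ and leaves $\epsilon_t$ a fair sign. Thus Assumptions 1(b) and 3 hold.

*Part (ii): the statistic.* A cluster that meets $[1,T]$ without being contained in it has two consecutive points, one inside and one outside. The expected number of such clusters with $x>L-\ell/2$ is at most
$$
2\sum_{n=0}^{T-1}\bar\mu(n)\int_{L-\ell/2}^\infty\lceil x\rceil e^{-x}dx=O(L^{-1/2}).
$$
Among clusters starting in $[1,T]$, the two highest levels are $L+O_p(1)$, and their difference converges in law to a positive variable. Each cluster's values lie within $1/M$ of $-x$. With probability tending to one, the highest cluster is therefore fully observed and supplies the $M$ smallest values of $q_t$.

For this cluster, take $\gamma=-x+M^{-1}\sum_{i\le M}2^{-i}\sigma_i$. Then $\gamma-v_j$ has the sign of $\sigma_j$. Regime 1 thus consists exactly of the cluster's points with positive errors. Hence $n_1=(1/2+o_p(1))L$, and (A.12) gives $WG_T(\gamma)=(1/2+o_p(1))L$.

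*Part (ii): the mixing rate.* Fix a large $m$. The past piece $c^-$ of a cluster with $t_1\le0$ records its level, all its signs, and its times up to $0$. The future piece $c^+$ of a cluster with $t_M\ge m$ records its level, all its signs, and its times from $m$ on. Let $\nu$ be the intensity measure of clusters, and let $\varrho\le1$ be the best constant in
$$
\Big|\int f(c^-)g(c^+)\,d\nu\Big|\le\varrho\,\|f(c^-)\|_{L^2(\nu)}\|g(c^+)\|_{L^2(\nu)},
$$
where $f$ and $g$ vanish when the corresponding piece does not exist.

The past pieces form a Poisson process, as do the future pieces. Every centered square-integrable function of a Poisson process is an orthogonal sum of multiple integrals of orders $j\ge1$. The covariance of two integrals of order $j$ is $j!$ times the inner product of their symmetric kernels (Last and Penrose, 2011). Between past and future kernels, this bilinear form is the $j$th tensor power of the form above, so it has norm $\varrho^j\le\varrho$. It follows that $\rho(m)\le\varrho$.

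By Cauchy–Schwarz, it suffices to bound $\varrho$ with the level and signs fixed. Let the last past point be $t_j=-a$, and let the first future point be $t_{j+l}=m+b$. Average $f$ over the earlier gaps to obtain $f_j(a)$, and $g$ over the later gaps to obtain $g_{j+l}(b)$. Under $\nu$, any one time $t_j$ follows counting measure independently of the gaps. Jensen's inequality therefore gives
$$
\|f\|^2\ge\sum_{j<M}\sum_{a\ge0}f_j(a)^2\bar\mu(a),\qquad \|g\|^2\ge\sum_{j>1}\sum_{b\ge0}g_j(b)^2\bar\mu(b).
$$
The integral equals $\sum_{j,l,a,b}f_j(a)g_{j+l}(b)\mathcal K_l(a,b)$, where $\mathcal K_1(a,b)=\mu(a+b+m)$ and
$$
\mathcal K_l(a,b)=\sum_{h,h'\ge1}\mu(a+h)\,\mu^{*(l-2)}(m-h-h')\,\mu(b+h'),\qquad l\ge2.
$$
Hence $\varrho\le\sum_l\varrho_l$, where $\varrho_l$ is the operator norm of the kernel $\mathcal K_l(a,b)/\sqrt{\bar\mu(a)\bar\mu(b)}$.

For $l=1$, this kernel is at most $C/\{(a+b+1)\log m\}$. Hilbert's inequality gives $\varrho_1\le C/\log m$.

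For $l\ge2$, the kernel is a sum of rank-one kernels. Put
$$
\varphi(h)^2=\sum_{a\ge0}\frac{\mu(a+h)^2}{\bar\mu(a)}\le\frac{C}{h\log^4(e+h)},\qquad u(n)=\sum_{l\ge0}\mu^{*l}(n).
$$
Since $\sum_{h+h'=n}\varphi(h)\varphi(h')\le C\log^{-4}(e+n)$,
$$
\sum_{l\ge2}\varrho_l\le C\sum_{n=0}^mu(n)\log^{-4}(e+m-n).
$$
Now $\sum_{n\le m}u(n)\le\sum_l(1-\bar\mu(m))^l=\log^2(e+m)$. The terms with $m-n\ge\sqrt m$ thus contribute $O(\log^{-2}m)$.

If $l$ gaps sum to $n$, one of them is at least $n/l$. Therefore $\mu^{*l}(n)\le\min\{Cl^2/n,\ (1-\bar\mu(n))^l\}$. Splitting the sum at $l=n^{1/9}$ gives $u(n)\le Cn^{-2/3}$, so the remaining terms contribute $O(m^{-1/6})$. Altogether, $\rho(m)\le C/\log m$. ∎

### A.4 Proofs of the Weak-Instrument Results

**Proof of Theorem 4.** *Part (i).* Rejection implies $AR_T(\theta^0)>c_T(\theta^0)$, an event that does not involve $w_t$. By (A.6) and (A.7),
$$
\{AR_{1\gamma}(\theta^0)+AR_{2\gamma}(\theta^0)\}^{1/2}=\|\xi_\gamma\|+o_p(1/L)
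$$
uniformly on $[\tau,1-\tau]$, in the sample and in the bootstrap.

The same bounds show that regimes with $\sqrt\ell\le Ts_{i\gamma}\le k_T$ contribute $o_p(\ell)$, and that regimes with $s_{i\gamma}\ge1/2$ contribute $O_p(1)$. If $Ts_{i\gamma}<\sqrt\ell$, the projection argument in Lemma A.5(ii) bounds the contribution by $\sum_{i\gamma}\eta_t^2=O_p(\sqrt\ell)$.

The proof of Theorem 2 now applies with $\Pi_\gamma=\mathrm{Id}$. It gives $P(AR_T(\theta^0)>c_T(\theta^0))\to\alpha$.

*Part (ii): the statistic.* By Cauchy–Schwarz, $\lambda_i(\theta)\le Ts_{i\gamma^0}$. Since $\lambda_i(\theta_i^0)=0$, both true regimes have expected size at least $\lambda_T\ge2\ell$.

Delete linearly redundant coordinates of $V_t$, so that Lemma A.3 applies. On either true regime, $b^\top z_te_t(\theta)$ is a linear function of $V_t$ for all $b$ and $\theta$. Moreover,
$$
AR_{i\gamma^0}(\theta)^{1/2}=\sup_b\frac{b^\top S_{i\gamma^0}(\theta)}{\{b^\top\hat H_{i\gamma^0}(\theta)b\}^{1/2}},
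$$
and $\lambda_i(\theta)^{1/2}$ is the population version of this expression. Thus (A.5) gives, uniformly in $\theta$,
$$
\lambda_i(\theta)^{1/2}\le(1+o_p(1))AR_{i\gamma^0}(\theta)^{1/2}+O_p(1).
$$
Hence $\inf_\theta AR_T(\theta)\ge(2+\omega/2)\ell$ with probability tending to one.

*Part (ii): the critical values.* Let $I_1,I_2$ be the two regime sets of length $\sqrt\ell/T$. Each $I_i$ lies in true regime $i$. By Lemma A.3 and the second-moment bounds, with probability tending to one and for all $\theta$,
$$
\hat H_{I_i}(\theta)\ge T^{-C}(1+\|\theta-\theta_i^0\|^2)\,\mathrm{Id},\qquad 
\hat H_{(0,1]}(\theta)\le T^{C}(1+\|\theta-\theta_i^0\|^2)\,\mathrm{Id}.
$$
With probability tending to one, $I_1\cup I_2$ also contains at most $\ell^{3/4}$ observations. Condition on data with these properties, and fix $\theta$ and a small $h>0$.

On $[\sqrt\ell/T,1-\sqrt\ell/T]$, each function $\gamma\mapsto\log\det\hat H_{i\gamma}(\theta)$ is monotone and varies by at most $CL$. Divide the distinct sample splits into at most $CL/h$ consecutive groups, on which both functions vary by at most $h$.

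For a group with endpoints $\gamma'\le\gamma''$, put $A_1=\hat H_{1\gamma'}(\theta)^{-1/2}$ and $A_2=\hat H_{2\gamma''}(\theta)^{-1/2}$. Monotonicity and the determinant bound give $\mathrm{Id}\le A_i\hat H_{i\gamma}(\theta)A_i\le e^h\mathrm{Id}$ within the group. There, $(AR_{1\gamma}^b+AR_{2\gamma}^b)^{1/2}$ is at most
$$
\|(A_1S_{1\gamma'}^b,\ A_2S_{2\gamma''}^b)\|+\|A_1(S_{1\gamma}^b-S_{1\gamma'}^b)\|+\|A_2(S_{2\gamma}^b-S_{2\gamma''}^b)\|.
$$
The first term has the $\chi_{2d}$ distribution. The other two are norms of Gaussian partial sums with total covariance at most $(e^h-1)\mathrm{Id}$. By Lévy's inequality, the maximum over all groups exceeds $(1+2\sqrt{e^h-1})\sqrt{(2+h)\ell}$ with conditional probability at most
$$
CLh^{-1}P\big(\chi_{2d}^2>(2+h)\ell\big)\to0 .
$$

For the remaining $\gamma$, the small regime contributes at most $\sum_{I_1\cup I_2}\eta_t^2$, whose conditional mean is $o(\ell)$. The large regime is handled by the same grouping with the small regime omitted. None of these bounds depends on $\theta$. Since $h$ is arbitrary, $\sup_\theta c_T(\theta)\le(2+o_p(1))\ell$, which proves (ii).

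*Part (iii).* Let $\gamma_j=T^{-1/2}L^j$ for $0\le j\le m=\lfloor L/(4\ell)\rfloor$. For $j\ge1$, let $P_j$ be the alternative with $\gamma^0=\gamma_j$, $\theta_2^0=0$ and $\theta_1^0=\Delta_j$, where $T\gamma_j\Delta_j^2=(2-\omega/2)\ell$. Its noncentrality is
$$
\lambda_T=T\inf_\theta\Big\{\frac{\gamma_j(\Delta_j-\theta)^2}{1+(\Delta_j-\theta)^2}+\frac{(1-\gamma_j)\theta^2}{1+\theta^2}\Big\}=(2-\omega/2+o(1))\ell,
$$
because comparison with $\theta=0$ shows that the minimizer is $O(\gamma_j^{1/2}\Delta_j)$.

Let $P_j'$ apply the shift $\Delta_j$ only on $(\gamma_{j-1},\gamma_j]$. The Kullback–Leibler divergence between $P_j$ and $P_j'$ is at most $\ell/L$. Their total variation distance therefore tends to zero, uniformly in $j$.

Let $P_0$ be the null with $\theta^0=0$, and put $\mathcal L_j=dP_j'/dP_0$. Under $P_0$ and given the $q_t$, these ratios are independent and lognormal with mean one. Fix $a\in(0,1)$. With probability tending to one, every interval $(\gamma_{j-1},\gamma_j]$ contains at most $(1+a)T\gamma_j$ observations. On this event, the von Bahr–Esseen inequality gives
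$$
E_0\Big[\Big|m^{-1}\sum_j(\mathcal L_j-1)\Big|^{1+a}\,\Big|\,q_1,\dots,q_T\Big]\le Cm^{-a}L^{a(1+a)^2(1-\omega/4)}.
$$
Since $m=L^{1-o(1)}$, this tends to zero for small $a$. Hence $m^{-1}\sum_jP_j$ approaches $P_0$ in total variation. The average power of any test against the $P_j$ is therefore at most its rejection probability under $P_0$ plus $o(1)$. ∎
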